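\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Main Theorem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title[A short proof of mixing for random KdV]{A short proof of exponential mixing for the Korteweg--de Vries equation with localized noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
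Chen, Xiang, Zhang and Zhao proved that the weakly damped KdV equation on the torus, driven by bounded noise confined to a space-time rectangle, mixes exponentially in $L^2$. We give a short proof of their theorem. Approximate controls for the linearized equation are built by inverting one Fourier multiplier, the compactness needed for the linearization is read off from difference quotients, and mixing follows from a Doeblin--Fortet inequality on an $L^2$ ball. No observability inequality, propagation theorem or abstract mixing criterion is used. The only dispersive estimates we quote are those of the standard local theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the weakly damped, randomly forced KdV equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{random}
\begin{cases}
\partial_t u+\partial_x^3u+au+\tfrac12\partial_x(u^2)=\eta,\\
u(0)=u_0\in\dot L^2(\T).
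\end{cases}
\end{equation}
The constant $a>0$ is arbitrary, and the phase space $\dot L^2(\T)$ consists of the real $L^2$ functions with zero mean. During each unit of time, the bounded noise $\eta$ acts only inside a fixed rectangle in $(t,x)$. Chen, Xiang, Zhang and Zhao \cite{CXZZ} recently proved that this system is {\it exponentially mixing}. The purpose of this paper is to give a simpler proof of their theorem.

Two features make the problem hard. The damping does not regularize, so the time-one map is not compact. Also, the equation itself has to carry the effect of the noise to the rest of the torus, and it has to do so along a solution that is only square integrable.

\subsection{Main result}

Fix a rectangle $Q=(t_1,t_2)\times(s_1,s_2)\subset(0,1)\times\T$ and an orthonormal basis $(\alpha_j)_{j\ge1}$ of $L^2(t_1,t_2)$. For the mean-zero part of $L^2(s_1,s_2)$ we use the orthonormal basis
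\[
\beta_k(x)=\sqrt{\frac{2}{s_2-s_1}}\cos\Bigl(k\pi\frac{x-s_1}{s_2-s_1}\Bigr),\qquad k\ge1.
\]
All these functions are set equal to zero outside their intervals.

\medskip

\noindent{\bf Setting of noise.} {\it The pieces $\eta_n(t)=\eta(n+t)$, $0\le t<1$, $n\in\N$, are given by
\[
\eta_n(t,x)=\sum_{j,k\ge1}b_{j,k}\,\theta^n_{j,k}\,\alpha_j(t)\beta_k(x).
\]
The amplitudes $b_{j,k}\ge0$ are deterministic. The real random variables $\theta^n_{j,k}$ are mutually independent, and $\theta^n_{j,k}$ has a $C^1$ density $\rho_{j,k}$ that vanishes outside $[-1,1]$ and is positive at $0$.}

\medskip

The values $u_n=u(n)$ of the solution then form a Markov chain. We denote the law of $u_n$ by $\mathscr D(u_n)$ and the dual-Lipschitz distance over $\dot L^2(\T)$ by $\|\cdot\|_L^*$.

\begin{thm}[\cite{CXZZ}]
For all $\mathbf B>0$ and $\sigma\in(0,1/4)$ there is an integer $N\ge1$ with the following property. Suppose that the noise is as above, with
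\begin{equation}\label{strength}
\sum_{j,k\ge1}b_{j,k}^2\|\alpha_j\|_{L^2(0,1)}^2\|\beta_k\|^2_{\dot H^{1/4+\sigma}(\T)}\le\mathbf B^2
\end{equation}
and
\begin{equation}\label{nondeg}
b_{j,k}\ne0\quad\text{for }1\le j,k\le N.
\end{equation}
Then the chain $(u_n)$ has exactly one invariant probability measure $\mu$ on $\dot L^2(\T)$. The support of $\mu$ is a bounded subset of $\dot H^{1/4+\sigma}(\T)$, and for some $C,\gamma>0$,
\begin{equation}\label{mixing}
\|\mathscr D(u_n)-\mu\|_L^*\le C\bigl(1+\|u_0\|_{L^2}^2\bigr)e^{-\gamma n},\qquad u_0\in\dot L^2(\T),\ n\in\N.
\end{equation}
\end{thm}

\begin{remark}
The proof gives a little more. The integer $N$ depends only on $\mathbf B$, $a$, $Q$ and the basis $(\alpha_j)$. Except for the assertion about the support, the theorem holds with \eqref{strength} replaced by the weaker condition
\begin{equation}\label{weak}
\sum_{j,k\ge1}b_{j,k}^2\le\mathbf B^2 .
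\end{equation}
Thus mixing needs no regularity of the noise beyond $L^2$.
\end{remark}

\subsection{Strategy of proof}

Write $u_{n+1}=S(u_n,\eta_n)$, and let $S_a(t)=e^{-t(\partial_x^3+a)}$ be the linear flow, whose norm is $e^{-at}$. The proof has three parts.

\begin{itemize}
\item[\tiny$\bullet$] (Approximate controllability) Forces supported in $Q$ steer the linearized equation to a dense set of states. To see this, we cut the torus at a point of $(s_1,s_2)$ and conjugate the equation by $e^{\lambda x}$. The real part of the symbol of $\partial_t+\partial_x^3$ becomes $\lambda(\lambda^2-3k^2)$. If $\lambda/\sqrt3$ is a large half-integer, its modulus is at least $(k^2+\lambda^2)/3$ for {\it every} $k\in\Z$. The conjugated operator therefore has an inverse that gains two derivatives, and an $L^2$ potential is a small perturbation. The error made at the cut is the control.

\item[\tiny$\bullet$] (Compactness) The nonlinear part of $S$ turns weak convergence into strong convergence. Its derivative is a uniform limit of difference quotients, so it has the same property. Hence the derivative of $S$ in the initial datum is $S_a(1)$ plus a compact operator. By weak compactness of balls, finitely many noise modes nearly cancel this operator at all points of a ball.

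\item[\tiny$\bullet$] (Doeblin--Fortet inequality) Translating these modes shows that the Markov operator $P$ satisfies $\Lip(Pf)\le q\Lip(f)+C\osc(f)$ on an absorbing ball, with $q<1$. Since the noise is small with positive probability, a power of $P$ contracts a Lipschitz seminorm.
\end{itemize}

\begin{remark}
As far as we know, the only earlier proof is that of {\rm\cite{CXZZ}}. The two compare as follows.
\begin{itemize}
\item[$(1)$] In {\rm\cite{CXZZ}} the control comes, by the Hilbert uniqueness method, from an observability inequality for the adjoint equation. That inequality rests on new bilinear estimates, propagation of compactness, propagation of regularity, a further regularity bootstrap and a Carleman estimate from {\rm\cite{RZ06}}. Section~{\rm\ref{sec-AC}} replaces all of these, and the adjoint equation does not appear.

\item[$(2)$] In {\rm\cite{CXZZ}} a second normal form is carried out for the linearized equation. It uses a reference solution in $H^{1/4+\sigma}$, so the dynamics is first reduced to a compact attracting set. Section~{\rm\ref{sec-compact}} works along every $L^2$ solution, and neither step is needed.

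\item[$(3)$] The probabilistic part of {\rm\cite{CXZZ}} quotes a mixing criterion from {\rm\cite{LWXZZ}} and a coupling lemma from {\rm\cite{CXZZ-NLS}}. Section~{\rm\ref{sec-mixing}} is self-contained.
\end{itemize}
We do not recover the observability inequality of {\rm\cite{CXZZ}}, which is of interest in its own right. In both proofs $N$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Prior works}

We indicate here where the ideas used below come from.

\subsubsection{Mixing for randomly forced PDEs}

Hairer and Mattingly \cite{HM08} derived a spectral gap for the 2D Navier--Stokes system from a gradient estimate. Our Section~\ref{sec-contraction} is the argument of \cite[Section~2]{HM08}, written for functions instead of measures. Shirikyan \cite{Shi15} handled noise localized in space and time by reducing mixing to a stabilization problem. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed that, for regularizing equations, one can work with approximate controllability of the linearization; see also \cite{KZ}.

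Localized noise was then treated for the wave equation \cite{LWXZZ}, for NLS \cite{CXZZ-NLS} and for KdV \cite{CXZZ}. For KdV with white noise, see \cite{GMR}. Two recent papers are close to our scheme. Chen, Xiang and Zhang \cite{CXZ} extended \cite{KNS} to systems whose linearization, on a compact attracting set, is a contraction plus a compact operator. Liu and Lu \cite[Section~3]{LL}, working with Gaussian noise, cancel such a compact part with finitely many noise directions by means of a finite cover and a partition of unity; see also \cite{LLS}. Section~\ref{sec-proofstab} is the same construction, run in the weak topology of a ball.

\subsubsection{Control and smoothing for KdV}

Internal control of the periodic KdV equation was developed by Russell and Zhang \cite{RZ96} and by Laurent, Rosier and Zhang \cite{LRZ}. For unique continuation by Carleman estimates, see \cite{SS,RZ06}. Lemma~\ref{lem-solve} below is the solvability counterpart of a Carleman estimate with a weight linear in $x$. The device of keeping a conjugated symbol away from zero on the frequency lattice is borrowed from H\"ahner's construction of complex geometrical optics solutions \cite{Hah}; compare also \cite{Tho}.

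Nonlinear smoothing for periodic KdV is due to Erdo\u gan and Tzirakis \cite{ET13a,ET13b}, building on the normal form of Babin, Ilyin and Titi \cite{BIT}. We need a gain of less than half a derivative, for which we include a short version of their proof. That a compact map has compact derivatives is a classical observation \cite{Kra}. Deducing weak continuity of a flow from its continuity in a weaker norm is also a known device; see \cite{CK} on weak continuity for KdV.

What we believe to be new is the construction of controls in Section~\ref{sec-AC}, and the use of these soft facts to run the whole argument on an $L^2$ ball.

\subsection{Organization}

Section~\ref{sec-prelim} contains the facts we need about the deterministic equation. Section~\ref{sec-stab} stabilizes its linearization with finitely many localized modes, and Section~\ref{sec-mixing} deduces the Main Theorem. Beyond basic analysis and probability, we quote only the textbook estimates in Lemma~\ref{lem-standard} and the boundedness of extension by zero in $H^s$ for $0<s<1/2$.

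\subsection{Notation}\mbox{}

\smallskip
\noindent{\it $\bullet$ Spaces on $\T$.} A dot indicates real functions of zero mean. The $H^s$ norm has Fourier weight $\langle k\rangle^s=(1+k^2)^{s/2}$ and is normalized so that $H^0=L^2$ isometrically. We put $H=\dot L^2(\T)$, with norm $\|\cdot\|$. The operator $\Pi$ subtracts the spatial mean, and $\partial_x^{-1}$ is the mean-zero primitive.

\smallskip
\noindent{\it $\bullet$ Forces.} We put $E=L^2(0,1;H)$ and also write $\|\cdot\|$ for the Hilbert norm of $H\times E$. The elements of $E$ that vanish outside $Q$ form a closed subspace $E_Q$, with orthonormal basis $(\alpha_j\beta_k)$. The span of $\{\alpha_j\beta_k:j,k\le N\}$ is $E_N$.

\smallskip
\noindent{\it $\bullet$ Functions and measures.} $\Lip(f)$ is the Lipschitz constant of $f$, and $\osc(f)=\sup f-\inf f$. For probability measures on $H$,
\[
\|\mu-\nu\|_L^*=\sup\bigl\{|\langle f,\mu\rangle-\langle f,\nu\rangle|:\ \sup|f|+\Lip(f)\le1\bigr\}.
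\]
This metric is complete and induces weak convergence \cite[Section~1.2]{KS}.

\smallskip
\noindent{\it $\bullet$ Constants.} $A\lesssim B$ means $A\le CB$. All constants may depend on $a$ and $Q$.

\section{Preliminaries on well-posedness and nonlinear smoothing}\label{sec-prelim}

For $p=(u_0,h)\in H\times E$ we consider, on the time interval $[0,1]$, the problem
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u+au+\tfrac12\partial_x(u^2)=h,\qquad u(0)=u_0,
\end{equation}
together with the linearized operator
\[
L_wv=\partial_tv+\partial_x^3v+av+\partial_x(wv).
\]
Equations are understood in the sense of distributions. The next statement is standard. The Bourgain spaces $Y^s_1\subset C([0,1];\dot H^s)$ and $Z^s_1\supset L^2(0,1;\dot H^s)$ in it are recalled in Definition~\ref{def-spaces}.

\begin{proposition}[Well-posedness]\label{prop-wp}
Let $s\in\{0,-1/4\}$.
\begin{enumerate}
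\item[$(1)$] For $w\in Y^0_1$, $t_0\in[0,1]$, $v_0\in\dot H^s$ and $f\in Z^s_1$, there is exactly one $v\in Y^s_1$ with $L_wv=f$ and $v(t_0)=v_0$. Uniformly for $w$ in bounded subsets of $Y^0_1$,
\[
\|v\|_{Y^s_1}\le C\bigl(\|v_0\|_{H^s}+\|f\|_{Z^s_1}\bigr).
\]

\item[$(2)$] Problem \eqref{kdv} has exactly one solution $u\in Y_1^0$. It is bounded in $Y^0_1$ for $p$ in bounded sets, and
\begin{equation}\label{energy}
\|u(t)\|\le e^{-at}\|u_0\|+\|h\|_E,\qquad 0\le t\le 1.
\end{equation}

\item[$(3)$] Put $S(p)=u(1)$. For $e=(v_0,\xi)\in H\times E$ put $S'(p)e=v(1)$, where $L_uv=\xi$ and $v(0)=v_0$. Then, uniformly for $p$ and $e$ in bounded sets,
\begin{align}
\|S(p+e)-S(p)\|_{H^s}&\le C\bigl(\|v_0\|_{H^s}+\|\xi\|_{Z^s_1}\bigr),\label{lip}\\
\|S(p+e)-S(p)-S'(p)e\|&\le C\|e\|^2.\label{taylor}
\end{align}
\end{enumerate}
\end{proposition}

\subsection{Bourgain spaces and well-posedness}

\begin{definition}\label{def-spaces}
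Let $\widehat u(\tau,k)$ be the Fourier transform on $\R\times\T$. The spaces $X^{s,b}$, $Y^s$ and $Z^s$ are given by the norms
\begin{align*}
\|u\|_{X^{s,b}}&=\|\langle k\rangle^s\langle\tau-k^3\rangle^b\widehat u\|_{\ell^2_kL^2_\tau},\\
\|u\|_{Y^s}&=\|u\|_{X^{s,1/2}}+\|\langle k\rangle^s\widehat u\|_{\ell^2_kL^1_\tau},\\
\|u\|_{Z^s}&=\|u\|_{X^{s,-1/2}}+\|\langle k\rangle^s\langle\tau-k^3\rangle^{-1}\widehat u\|_{\ell^2_kL^1_\tau}.
\end{align*}
Elements of $Y^s$ and $Z^s$ are required to be real with zero spatial mean. A subscript $I$ denotes restrictions to the time interval $I$, with the quotient norm. The subscript $1$ stands for $I=[0,1]$.
\end{definition}

For real mean-zero functions, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{embed}
X^{s,1}\subset Y^s\subset C_b(\R;\dot H^s),\qquad L^2(\R;\dot H^s)\subset X^{s,-1/4}\subset Z^s.
\end{equation}
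The following estimates go back to \cite{Bou,KPV,CKSTT}. They are proved in \cite[Chapter~3]{ET16}; see in particular Lemmas~3.15 and~3.16 there for (1), and Theorem~3.19 and Corollary~3.20 for (2).

\begin{lemma}\label{lem-standard}
Let $s\in\{0,-1/4\}$, let $I\subset[0,1]$ be a closed interval, and let $t_0\in I$. The following hold with constants independent of $I$ and $t_0$.
\begin{enumerate}
\item[$(1)$] The solution of $(\partial_t+\partial_x^3)v=f$, $v(t_0)=v_0$, satisfies $\|v\|_{Y^s_I}\lesssim\|v_0\|_{\dot H^s}+\|f\|_{Z^s_I}$.
\item[$(2)$] For real mean-zero $u,v$, one has $\|\partial_x(uv)\|_{Z^s_I}\lesssim|I|^{1/7}\|u\|_{X^{s,1/2}_I}\|v\|_{X^{s,1/2}_I}$.
\item[$(3)$] $\|u\|_{L^4(\R\times\T)}\lesssim\|u\|_{X^{0,1/3}}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Proposition~\ref{prop-wp}]
By \eqref{embed} and Lemma~\ref{lem-standard}(2), the operator $v\mapsto av+\partial_x(wv)$ from $Y^s_I$ to $Z^s_I$ has norm at most $C|I|^{1/7}(1+\|w\|_{Y^0_1})$. So Lemma~\ref{lem-standard}(1) and a Neumann series prove (1) on short intervals. Multiplication by a smooth compactly supported function of $t$ is bounded on $Y^s$, by Young's inequality in $\tau$. A partition of unity therefore glues the solutions and their bounds over finitely many overlapping intervals.

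The same estimates and the contraction principle solve \eqref{kdv} in $Y^0_I$ near any time $t_0$, with $|I|^{-1}$ and $\|u\|_{Y^0_I}$ bounded in terms of $\|u(t_0)\|+\|h\|_E$. Let $u^M$ be the truncation of $u$ to the frequencies $|k|\le M$. Since $\int_\T u^M\partial_x[(u^M)^2]\,dx=0$,
\[
\frac12\frac{d}{dt}\|u^M\|^2+a\|u^M\|^2-(h,u^M)=-\frac12\bigl\langle\partial_x[(u-u^M)(u+u^M)],u^M\bigr\rangle .
\]
As $M\to\infty$, the right side tends to zero as a distribution in $t$, by Lemma~\ref{lem-standard}(2) and the duality between $X^{0,-1/2}$ and $X^{0,1/2}$. This proves \eqref{energy} as long as the solution exists, and gluing gives a solution on $[0,1]$ with the stated bound.

Finally, let $u$ and $\tilde u$ be solutions with data $p$ and $p+e$, and let $v$ be as in (3). Then
\[
L_{(u+\tilde u)/2}(\tilde u-u)=\xi,\qquad L_u(\tilde u-u-v)=-\tfrac12\partial_x[(\tilde u-u)^2].
\]
By (1), the first identity gives uniqueness, \eqref{lip}, and $\|\tilde u-u\|_{Y^0_1}\le C\|e\|$. The second identity and Lemma~\ref{lem-standard}(2) then give \eqref{taylor}.
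\end{proof}

\subsection{Normal form and nonlinear smoothing}

The nonlinear part of the time-one map is
\begin{equation}\label{defF}
F(u_0,h)=S(u_0,h)-S_a(1)u_0-\int_0^1S_a(1-t)h(t)\,dt .
\end{equation}

\begin{proposition}[Nonlinear smoothing, cf.~\cite{ET13a,ET13b}]\label{prop-smooth}
For $s\in[1/4,1/2)$, the map $F$ sends bounded subsets of $H\times E$ to bounded subsets of $\dot H^s$.
\end{proposition}

\begin{proof}[\bf Proof]
{\it Step 1 (normal form).} The primitive $U=\partial_x^{-1}u\in C([0,1];H^1)$ satisfies
\[
(\partial_t+\partial_x^3+a)U=\partial_x^{-1}h-\tfrac12\Pi(u^2)\in L^2((0,1)\times\T).
\]
Leibniz' rule, justified by mollifying $U$ in $x$, gives
\[
(\partial_t+\partial_x^3)(U^2)=2U(\partial_t+\partial_x^3)U+3\partial_x(u^2).
\]
Therefore
\[
(\partial_t+\partial_x^3+a)\Bigl(u+\frac16\Pi(U^2)\Bigr)=h+\frac16\Pi\bigl(2U\partial_x^{-1}h-aU^2\bigr)-\frac16G,\qquad G=\Pi\bigl(U\,\Pi(u^2)\bigr).
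\]
Since $H^1$ is an algebra, $U^2$ is bounded in $C([0,1];H^1)$ and $U\partial_x^{-1}h$ in $L^2(0,1;H^1)$. By Duhamel's formula, it remains to bound $\int_0^1S_a(1-t)G\,dt$ in $H^s$.

Put $b=\frac14+\frac s2\in(\frac13,\frac12)$, and extend $u$ to an element of $Y^0$ of comparable norm. Because $\mathbf 1_{[0,1]}(t)e^{at}\in H^b(\R)$, duality in $t$ on each Fourier mode bounds the integral by $C\|G\|_{X^{s,-b}}$. We show that $\|G\|_{X^{s,-b}}\lesssim\|u\|_{Y^0}^3$.

\medskip

{\it Step 2 (the cubic term).} Write $u=\sum_{k\neq0}c_k(t)e^{ikx}$. For $k\ne0$, the $k$-th coefficient of $G$ is the absolutely convergent sum
\[
\sum_{\substack{k_1+k_2+k_3=k\\ k_1\ne0,\ k_1\neq k}}\frac{c_{k_1}c_{k_2}c_{k_3}}{ik_1}.
\]
Split $G=G^{\rm hi}+G^{\rm lo}$ according to whether $|k_1|\ge|k|/2$ or $|k_1|<|k|/2$. In $G^{\rm hi}$, the sum over $k_2,k_3$ is the coefficient of $u^2$ at $k-k_1$. Young's inequality and $s<1/2$ give
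\[
\|G^{\rm hi}(t)\|_{H^s}\lesssim\sum_{k_1\neq0}|k_1|^{s-1}|c_{k_1}(t)|\;\|u(t)^2\|_{L^2}\lesssim\|u(t)\|\,\|u(t)\|_{L^4}^2 .
\]
So $\|G^{\rm hi}\|_{L^2(\R;H^s)}\lesssim\|u\|^3_{Y^0}$ by Lemma~\ref{lem-standard}(3).

In $G^{\rm lo}$, the terms with $k_1+k_2=0$ add up to $c_k\sum_{0<|j|<|k|/2}c_jc_{-j}/(ij)$, which vanishes because the summand is odd in $j$. The same holds for the terms with $k_1+k_3=0$, and no term is of both kinds. In the remaining terms, $k_1+k_2$ and $k_1+k_3$ are nonzero integers with sum $k+k_1$, so
\[
|k^3-k_1^3-k_2^3-k_3^3|=3|k_1+k_2|\,|k_1+k_3|\,|k-k_1|\ge\tfrac32(k^2-k_1^2)\ge k^2 .
\]
Whenever $\tau=\tau_1+\tau_2+\tau_3$, it follows that
\begin{equation}\label{modulation}
\langle k\rangle^s\lesssim\langle\tau-k^3\rangle^{s/2}+\sum_{j=1}^3\langle\tau_j-k_j^3\rangle^{s/2}.
\end{equation}

Pair $\langle\partial_x\rangle^sG^{\rm lo}$ with a function $\varphi$ of norm one in $X^{0,b}$. In Fourier variables, take absolute values of the remaining terms, insert \eqref{modulation}, and then drop the restrictions on the frequencies. By Plancherel's theorem, the pairing is bounded by a constant times the sum of four integrals of the form
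\[
\iint_{\R\times\T}\bigl||\partial_x|^{-1}f_1\bigr|\,|f_2f_3f_4|\,dx\,dt .
\]
Here $\widehat f_1=\widehat f_2=\widehat f_3=|\widehat u|$ and $\widehat f_4=|\widehat\varphi|$, except that one of the four carries the extra factor $\langle\tau-k^3\rangle^{s/2}$. That one lies in $X^{0,1/4}$, and the others lie in $X^{0,b}\subset X^{0,1/3}$. After permuting $f_2,f_3,f_4$, we may assume that it is $f_1$ or $f_2$. Now $X^{0,1/4}\subset L^4_tL^2_x$ by the Sobolev embedding in time, and $|\partial_x|^{-1}$ maps mean-zero $L^2(\T)$ functions to $L^\infty(\T)$. By H\"older's inequality and Lemma~\ref{lem-standard}(3), each integral is at most
\[
C\|f_1\|_{L^4_tL^2_x}\|f_2\|_{L^4_tL^2_x}\|f_3\|_{L^4_{t,x}}\|f_4\|_{L^4_{t,x}}\lesssim\|u\|_{X^{0,b}}^3\le\|u\|_{Y^0}^3.\qedhere
\]
\end{proof}

\section{Stabilization of the linearized equation by localized force}\label{sec-stab}

The following theorem is all the control theory that the proof of mixing needs. It says that finitely many fixed feedback operators suffice to make the linearization a contraction at every point of a ball.

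\begin{theorem}[Linear stabilization]\label{thm-stab}
Let $q\in(e^{-a},1)$, and let $\mathcal K$ be a closed ball in $H\times E$. There are an integer $N$, finitely many bounded linear operators $\Phi_i\colon H\to E_N$, and Lipschitz functions $\phi_i\colon H\times E\to[0,1]$ with $\sum_i\phi_i=1$ on $\mathcal K$, such that
\begin{equation}\label{stab}
\|S'(p)(v,-\Phi_iv)\|\le q\|v\|\qquad\text{whenever }v\in H,\ p\in\mathcal K,\ \phi_i(p)>0 .
\end{equation}
\end{theorem}

We prove approximate controllability in Section~\ref{sec-AC} and a compactness property in Section~\ref{sec-compact}. The two are combined in Section~\ref{sec-proofstab}.

\subsection{Approximate controllability via a Fourier multiplier}\label{sec-AC}

For $w\in Y^0_1$, define $T_wf=v(1)$, where $L_wv=f$ and $v(0)=0$. By Proposition~\ref{prop-wp}(1), $T_w$ is bounded from $Z^0_1$ to $H$.

\begin{proposition}[Approximate controllability]\label{prop-AC}
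For every $w\in Y^0_1$, the space $T_w(E_Q)$ is dense in $H$.
\end{proposition}

The proof rests on the next lemma, in which no condition is imposed on spatial means. For $\lambda>0$, let $D_\lambda=\partial_x+\lambda$, acting on periodic functions.

\begin{lemma}\label{lem-solve}
Let $w\in L^\infty(\R;L^2(\T))$ and $c\in L^\infty(\R)$ be real. Let $\lambda=\sqrt3\,(n+\frac12)$, where $n\in\N$ is large enough in terms of $w$ and $c$. Then for every real $f\in L^2(\R\times\T)$ there is a real $z\in L^2(\R;H^1(\T))$ such that
\begin{equation}\label{conj}
\partial_tz+D_\lambda^3z+D_\lambda(wz)+\bigl(a-\lambda c(t)\bigr)z=f,\qquad\|z\|_{L^2(\R\times\T)}\le\|f\|_{L^2(\R\times\T)}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-solve}]
The symbol of $\partial_t+D_\lambda^3$ is $i\tau+(ik+\lambda)^3$. For $n\ge1$ and $k\in\Z$, the modulus of its real part is
\[
\lambda|\lambda^2-3k^2|=3\lambda\,\bigl|n+\tfrac12-|k|\bigr|\,\bigl(n+\tfrac12+|k|\bigr)\ge\tfrac13(k^2+\lambda^2).
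\]
Indeed, if $|k|\ge\lambda$, then $3k^2-\lambda^2\ge k^2+\lambda^2$. If $|k|<\lambda$, the middle expression is at least $\frac32\lambda(n+\frac12)=\frac{\sqrt3}2\lambda^2\ge\frac23\lambda^2$. Hence the Fourier multiplier
\[
M=D_\lambda^2(\partial_t+D_\lambda^3)^{-1}
\]
has norm at most $3$ on $L^2(\R\times\T)$.

On $\T$, the operator $D_\lambda^{-1}$ has norm $\lambda^{-1}$ on $L^2$. Its norm from $L^2$ to $L^\infty$ is at most $(\sum_k(k^2+\lambda^2)^{-1})^{1/2}\lesssim\lambda^{-1/2}$. So the operator
\[
Ay=wD_\lambda^{-1}y+(a-\lambda c)D_\lambda^{-2}y
\]
has norm $O(\lambda^{-1/2})$ on $L^2(\R\times\T)$. For large $n$ we have $\|MA\|\le\frac12$, and a Neumann series solves
\[
y+MAy=MD_\lambda^{-1}f,\qquad\|y\|_{L^2}\le6\lambda^{-1}\|f\|_{L^2}.
\]
Put $z=D_\lambda^{-1}y$, so that $\|z\|_{L^2}\le 6\lambda^{-2}\|f\|_{L^2}$. Applying $(\partial_t+D_\lambda^3)D_\lambda^{-1}$ to the equation for $y$ gives \eqref{conj}. All the operators used preserve real functions.
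\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-AC}]
After a rotation of $\T$, the arc $(s_1,s_2)$ contains a closed arc $\omega=[-\delta,\delta]$ with $\delta>0$. We use $x\in(0,2\pi)$ as the coordinate on $\T\setminus\{0\}$. Fix open intervals $I_0\Subset I_1\Subset(t_1,t_2)$ and smooth real functions as follows:
\begin{itemize}
\item[\tiny$\bullet$] $\zeta(x)$ vanishes near $0\in\T$ and equals $1$ outside $\omega$;
\item[\tiny$\bullet$] $\psi(x)$ is supported in $\omega$ and has integral $1$;
\item[\tiny$\bullet$] $\vartheta(t)$ has compact support in $(t_1,t_2)$ and equals $1$ on $I_1$;
\item[\tiny$\bullet$] $\kappa(t)$ equals $0$ on $I_0$ and $2\pi+1$ outside $I_1$.
\end{itemize}
Let $v_1\in H$ be the target state.

\medskip

{\it Step 1 (a force localized in time).} Solve $L_w\bar v=0$ with $\bar v(1)=v_1$. Take a smooth function $\varrho(t)$ equal to $0$ to the left of $I_0$ and to $1$ to the right of $I_0$. Then $g=L_w(\varrho\bar v)=\varrho'\bar v$ belongs to $E$, vanishes for $t\notin I_0$, and satisfies $T_wg=v_1$.

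\medskip

{\it Step 2 (moving the force into $Q$).} Extend $w$ and $g$ by zero to all times. Let $z$ be given by Lemma~\ref{lem-solve} with $c=\kappa'$ and $f=e^{-\lambda x}g$, so that $\|z\|_{L^2}\le\|g\|_E$. Put
\[
V_0=\zeta(x)e^{\lambda(x-\kappa(t))}z,\qquad V=V_0-\psi\int_\T V_0\,dx,\qquad v=\vartheta V .
\]
The factor in front of $z$ is smooth on $\R\times\T$, because $\zeta$ vanishes near the cut. The function $V$ has zero spatial mean. For $x\notin\omega$ we have $V=e^{\lambda(x-\kappa)}z$, so \eqref{conj} gives
\[
L_wV=e^{\lambda(x-\kappa)}f=e^{-\lambda\kappa}g=g\qquad\text{on }\R\times(\T\setminus\omega).
\]
Since $\vartheta g=g$, we obtain
\begin{equation}\label{decomp}
L_wv=g+r-\xi,\qquad r=\vartheta'V,\qquad\xi=\vartheta\,(g-L_wV),
\end{equation}
and $\xi$ is supported in the compact subset $\supp\vartheta\times\omega$ of $Q$. Where $\vartheta'\ne0$ we have $x-\kappa\le-1$. Therefore
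\begin{equation}\label{small}
\|r\|_E\le Ce^{-\lambda}\|g\|_E,
\end{equation}
with $C$ independent of $\lambda$. As $v$ vanishes near $t=0$ and $t=1$, \eqref{decomp} says formally that $T_w\xi=v_1+T_wr$. It remains to replace the distribution $\xi$ by an element of $E_Q$.

\medskip

{\it Step 3 (mollification).} Keep $\lambda$ fixed. Since $D_\lambda^3-\partial_x^3$ has order two and $wz\in L^2(\R\times\T)$, equation \eqref{conj} shows that $z$ belongs to
\[
W=\bigl\{y\in L^2(\R;H^1):\ (\partial_t+\partial_x^3)y\in L^2(\R;H^{-1})\bigr\}.
\]
This space is preserved by multiplication by smooth functions that are bounded with all their derivatives. It is also preserved by $y\mapsto\psi\int_\T y\,dx$, since $\int_\T y\,dx\in H^1(\R)$. Hence $v\in W$, and \eqref{decomp} gives $\xi\in L^2(0,1;\dot H^{-1})$. Moreover $W\subset X^{0,1/2}$, because
\[
|\tau-k^3|\le\langle k\rangle^2+\langle k\rangle^{-2}|\tau-k^3|^2 .
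\]

Let $J_\varepsilon$ be convolution in $x$ with a standard mollifier supported in $[-\varepsilon,\varepsilon]$. For small $\varepsilon$ we have $J_\varepsilon\xi\in E_Q$. The function $J_\varepsilon v$ lies in $X^{0,1}$, hence in $Y^0$, and it vanishes at $t=0$ and $t=1$. So $T_wL_wJ_\varepsilon v=0$. Next,
\[
L_wJ_\varepsilon v-J_\varepsilon L_wv=\partial_x(wJ_\varepsilon v)-J_\varepsilon\partial_x(wv)\longrightarrow0\quad\text{in }Z^0_1\quad\text{as }\varepsilon\to0.
\]
Indeed, $J_\varepsilon$ tends strongly to the identity on $X^{0,1/2}$ and on $Z^0$ by dominated convergence, so both terms tend to $\partial_x(wv)$ by Lemma~\ref{lem-standard}(2). It follows that $T_wJ_\varepsilon L_wv\to0$. By \eqref{decomp}, this means
\[
T_wJ_\varepsilon\xi\longrightarrow T_w(g+r)=v_1+T_wr .
\]
Thus $v_1+T_wr$ lies in the closure of $T_w(E_Q)$. Letting $\lambda\to\infty$ in \eqref{small} finishes the proof.
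\end{proof}

\subsection{Compactness via difference quotients}\label{sec-compact}

By \eqref{defF}, the maps $F$ and $S$ differ by a fixed bounded linear operator. Let $F'(p)$ be $S'(p)$ minus this operator, so that \eqref{taylor} also holds for $F$ and $F'$.

\begin{proposition}\label{prop-compact}
If $p_n\rightharpoonup p$ and $e_n\rightharpoonup e$ weakly in $H\times E$, then $F'(p_n)e_n\to F'(p)e$ strongly in $H$.
\end{proposition}

\begin{proof}[\bf Proof]
The embeddings $H\subset\dot H^{-1/4}$ and $E\subset Z_1^{-1/4}$ are compact. To check the second, let $h_n\rightharpoonup0$ in $E$, and extend $h_n$ by zero in time. Then $\widehat h_n\to0$ pointwise, and $\widehat h_n$ is bounded in both $L^\infty$ and $L^2$ of $\R\times\Z$. The weight of $X^{-1/4,-1/4}$ tends to zero at infinity, so $h_n\to0$ in this space, and hence in $Z^{-1/4}$ by \eqref{embed}.

Now \eqref{lip} with $s=-1/4$ gives $S(p_n)\to S(p)$ in $H^{-1/4}$. The linear terms in \eqref{defF} converge weakly in $H$, so $F(p_n)\to F(p)$ in $H^{-1/4}$ as well. By Proposition~\ref{prop-smooth} this sequence is bounded in $H^{1/4}$, so it converges in $H$. In the same way $F(p_n+\varepsilon e_n)\to F(p+\varepsilon e)$ in $H$ for each $\varepsilon\in(0,1)$. By \eqref{taylor},
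\[
\Bigl\|F'(p_n)e_n-\frac{F(p_n+\varepsilon e_n)-F(p_n)}{\varepsilon}\Bigr\|\le C\varepsilon
\]
uniformly in $n$, and likewise for $(p,e)$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of stabilization}\label{sec-proofstab}

\begin{proof}[\bf Proof of Theorem~\ref{thm-stab}]
Take an orthonormal basis $(f_l)_{l\ge1}$ of $H\times E$ and put $|p|_*=\sum_l2^{-l}|(p,f_l)|\le\|p\|$. This norm induces the weak topology on $\mathcal K$, for which $\mathcal K$ is compact.

Fix $p\in\mathcal K$, with corresponding solution $u$. For $v\in H$ and $\xi\in E$,
\[
S'(p)(v,-\xi)=S_a(1)v+F'(p)(v,0)-T_u\xi .
\]
The operator $v\mapsto F'(p)(v,0)$ is compact by Proposition~\ref{prop-compact}. Approximate it in norm by a finite sum $\sum_l(v,x_l)y_l$ with $x_l,y_l\in H$. By Proposition~\ref{prop-AC}, each $y_l$ can be approximated by $T_u\xi_l$ with $\xi_l\in\bigcup_NE_N$. Set $\Phi_pv=\sum_l(v,x_l)\xi_l$. Since $\|S_a(1)\|=e^{-a}<q$, sufficiently good approximations give
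\begin{equation}\label{pointwise}
\sup_{\|v\|=1}\|S'(p)(v,-\Phi_pv)\|<q .
\end{equation}

We claim that, for some $r_p>0$, we have $\|S'(\tilde p)(v,-\Phi_pv)\|\le q\|v\|$ for all $v\in H$ and all $\tilde p\in\mathcal K$ with $|\tilde p-p|_*<r_p$. Otherwise there are $p_n\rightharpoonup p$ and unit vectors $v_n$ such that $e_n=(v_n,-\Phi_pv_n)$ satisfies $\|S'(p_n)e_n\|>q$. Along a subsequence $e_n$ converges weakly, and Proposition~\ref{prop-compact} gives
\[
S'(p_n)e_n-S'(p)e_n=F'(p_n)e_n-F'(p)e_n\to0 .
\]
This contradicts \eqref{pointwise}.

Cover $\mathcal K$ by finitely many of these neighborhoods, with centers $p_i$. Put $\Phi_i=\Phi_{p_i}$, and choose $N$ so that $E_N$ contains all their ranges. The functions $\chi_i(p)=\max\{r_{p_i}-|p-p_i|_*,0\}$ are bounded and Lipschitz on $H\times E$, and $m=\min_{\mathcal K}\sum_i\chi_i$ is positive. Then $\phi_i=\chi_i/\max\{m,\sum_j\chi_j\}$ have the required properties.
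\end{proof}

\section{Exponential mixing of the random equation}\label{sec-mixing}

Condition \eqref{strength} implies \eqref{weak}, and until the very last step we use only the latter. It gives $\|\eta_n\|_E\le\mathbf B$ almost surely. Put
\[
R=1+\frac{\mathbf B}{1-e^{-a}},\qquad\mathcal B=\{u\in H:\|u\|\le R\}.
\]
By \eqref{energy}, the chain never leaves $\mathcal B$ once it is there, and
\begin{equation}\label{absorb}
\|u_n\|\le e^{-an}\|u_0\|+\frac{1}{1-e^{-a}}\max_{0\le l<n}\|\eta_l\|_E .
\end{equation}
In particular, $u_n\in\mathcal B$ as soon as $e^{an}\ge\|u_0\|$.

Apply Theorem~\ref{thm-stab} with $q=(1+e^{-a})/2$ and with $\mathcal K$ the ball of radius $R+\mathbf B$ about the origin. {\it This fixes the integer $N$ of the Main Theorem}, independently of $b_{j,k}$ and $\rho_{j,k}$. From now on we assume \eqref{nondeg}, and constants may depend on the law of the noise.

The Markov operator is $Pf(u)=\Ex f(S(u,\eta_0))$. It acts on functions on $H$, and also on functions on $\mathcal B$. In Sections~\ref{sec-DF} and~\ref{sec-contraction}, $\Lip$ and $\osc$ are taken over $\mathcal B$.

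\subsection{Doeblin--Fortet inequality via control}\label{sec-DF}

\begin{proposition}\label{prop-DF}
There is $C_0>0$ such that every Lipschitz function $f\colon\mathcal B\to\R$ satisfies
\[
\Lip(Pf)\le q\Lip(f)+C_0\osc(f).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Adding $\xi=\sum_{j,k\le N}\xi_{j,k}\alpha_j\beta_k\in E_N$ to $\eta_0$ amounts to shifting $\theta^0_{j,k}$ by $\xi_{j,k}/b_{j,k}$ for $j,k\le N$. Shift these independent variables one at a time. Since their densities have bounded variation, every bounded Borel function $\Psi$ on $E$ satisfies
\begin{equation}\label{shift}
\begin{aligned}
|\Ex \Psi(\eta_0+\xi)-\Ex \Psi(\eta_0)|&\le\sup|\Psi|\sum_{j,k\le N}\bigl\|\rho_{j,k}(\cdot-\xi_{j,k}/b_{j,k})-\rho_{j,k}\bigr\|_{L^1(\R)}\\
&\le C\sup|\Psi|\,\|\xi\|_E .
\end{aligned}
\end{equation}

Subtract a constant from $f$ so that $\sup|f|\le\osc(f)$. Extend $f$ to $H$ by composing it with the nearest-point projection onto $\mathcal B$, which changes neither its supremum nor its Lipschitz constant. Let $u,u+v\in\mathcal B$, and put $\xi_i=\Phi_iv$. These vectors are deterministic, and $\|\xi_i\|_E\le C\|v\|$. Since $(u,\eta_0)\in\mathcal K$ almost surely,
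\begin{align*}
Pf(u+v)-Pf(u)&=\sum_i\Ex\,\phi_i(u,\eta_0)\bigl[f(S(u+v,\eta_0))-f(S(u,\eta_0+\xi_i))\bigr]\\
&\quad+\sum_i\Ex\,\phi_i(u,\eta_0)\bigl[f(S(u,\eta_0+\xi_i))-f(S(u,\eta_0))\bigr].
\end{align*}
Where $\phi_i(u,\eta_0)>0$, estimates \eqref{taylor} and \eqref{stab} give
\[
\|S(u+v,\eta_0)-S(u,\eta_0+\xi_i)\|\le\|S'(u,\eta_0)(v,-\xi_i)\|+C\|v\|^2\le q\|v\|+C\|v\|^2 .
\]
So the first sum has modulus at most $(q\|v\|+C\|v\|^2)\Lip(f)$. With $\Psi_i(h)=\phi_i(u,h)f(S(u,h))$, the $i$-th term of the second sum equals
\[
\Ex\bigl[\Psi_i(\eta_0+\xi_i)-\Psi_i(\eta_0)\bigr]+\Ex\bigl[\bigl(\phi_i(u,\eta_0)-\phi_i(u,\eta_0+\xi_i)\bigr)f(S(u,\eta_0+\xi_i))\bigr].
\]
Its modulus is at most $C\osc(f)\|v\|$, by \eqref{shift} and because $\phi_i$ is Lipschitz. Altogether,
\[
|Pf(u+v)-Pf(u)|\le\bigl(q\Lip(f)+C_0\osc(f)\bigr)\|v\|+C\Lip(f)\|v\|^2 .
\]
As $\mathcal B$ is convex, we can apply this to $l$ equal pieces of the segment from $u$ to $u+v$. Letting $l\to\infty$ removes the quadratic term.
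\end{proof}

\subsection{Contraction via small noise}\label{sec-contraction}

\begin{proposition}\label{prop-gap}
There are $C>0$ and $\gamma\in(0,a]$ such that every Lipschitz function $f\colon\mathcal B\to\R$ satisfies
\[
\osc(P^nf)\le Ce^{-\gamma n}\bigl(\osc(f)+\Lip(f)\bigr),\qquad n\in\N .
\]
\end{proposition}

\begin{proof}[\bf Proof]
Put $\delta=(1-q)/(4C_0)$ and $[f]=\max\{\osc(f),\delta\Lip(f)\}$. Choose $m\ge1$ with $q^m\le1/4$ and $e^{-am}R\le\delta/8$. Since $P$ does not increase oscillation, iterating Proposition~\ref{prop-DF} gives
\[
\delta\Lip(P^mf)\le q^m\delta\Lip(f)+\frac{\delta C_0}{1-q}\osc(f)\le\frac12[f].
\]

Consider the event that $\|\eta_l\|_E\le(1-e^{-a})\delta/8$ for all $0\le l<m$. Its probability $\pi_0$ is positive. Indeed, the tails of the series $\|\eta_l\|_E^2=\sum b_{j,k}^2(\theta^l_{j,k})^2$ are uniformly small by \eqref{weak}, and any finite number of the $\theta^l_{j,k}$ are simultaneously small with positive probability because $\rho_{j,k}(0)>0$. Drive two trajectories starting in $\mathcal B$ by the same noise. On this event, \eqref{absorb} shows that both have norm at most $\delta/4$ at time $m$. Hence
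\[
\osc(P^mf)\le(1-\pi_0)\osc(f)+\pi_0\frac\delta2\Lip(f)\le\Bigl(1-\frac{\pi_0}2\Bigr)[f].
\]
The two bounds give $[P^mf]\le(1-\pi_0/2)[f]$. Therefore $\osc(P^nf)\le(1-\pi_0/2)^{\lfloor n/m\rfloor}[f]$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[\bf Proof]
Throughout, $f\colon H\to\R$ satisfies $\sup|f|+\Lip(f)\le1$. By Proposition~\ref{prop-gap}, any two probability measures $\nu,\nu'$ on $\mathcal B$ satisfy
\begin{equation}\label{two}
|\langle P^nf,\nu\rangle-\langle P^nf,\nu'\rangle|\le Ce^{-\gamma n},
\end{equation}
where we may take $C\ge2$.

\medskip

{\it Step 1 (existence).} Let $\mu_n$ be the law of $u_n$ when $u_0=0$. Taking $\nu=\mu_l$ and $\nu'=\mu_0$ in \eqref{two} gives $\|\mu_{n+l}-\mu_n\|_L^*\le Ce^{-\gamma n}$. So $\mu_n$ converges to a probability measure $\mu$ on $\mathcal B$. It is invariant, because $S$ is continuous and hence $P$ preserves bounded continuous functions.

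\medskip

{\it Step 2 (mixing and uniqueness).} Let $u_0\in H$ and $n_0=\lceil a^{-1}\log(1+\|u_0\|)\rceil$. Then $u_{n_0}\in\mathcal B$ almost surely. For $n\ge n_0$, apply \eqref{two} at time $n-n_0$ with $\nu=\mathscr D(u_{n_0})$ and $\nu'=\mu$. Since $\gamma\le a$,
\[
\|\mathscr D(u_n)-\mu\|_L^*\le Ce^{-\gamma(n-n_0)}\le Ce^{a}(1+\|u_0\|)e^{-\gamma n}.
\]
This also holds for $n<n_0$, as the left side never exceeds $2$. So \eqref{mixing} is proved. If $\nu$ is any invariant probability measure on $H$, dominated convergence gives $\langle f,\nu\rangle=\langle P^nf,\nu\rangle\to\langle f,\mu\rangle$. Thus $\nu=\mu$.

\medskip

{\it Step 3 (support).} Let $s=1/4+\sigma<1/2$. Extension by zero is bounded from $H^s(s_1,s_2)$ to $H^s(\R)$; see \cite[Chapter~1, Theorem~11.4]{LM}. So the zero extension to $\T$ and the even periodic extension of a function on $(s_1,s_2)$ both have $H^s$ norms equivalent to its $H^s(s_1,s_2)$ norm. The even periodic extensions of the $\beta_k$ are cosines of distinct frequencies, which are orthogonal in $H^s$. Therefore
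\[
\Bigl\|\sum_kc_k\beta_k\Bigr\|_{H^s(\T)}^2\le C\sum_kc_k^2\|\beta_k\|_{H^s(\T)}^2
\]
for all real coefficients $c_k$. By \eqref{strength} and the orthonormality of the $\alpha_j$, we get $\|\eta_n\|_{L^2(0,1;H^s)}\le C\mathbf B$ almost surely.

Start the chain at $u_0=0$. Then $(u_n,\eta_n)\in\mathcal K$ for all $n$, so \eqref{defF} and Proposition~\ref{prop-smooth} give
\[
\|u_{n+1}\|_{H^s}\le e^{-a}\|u_n\|_{H^s}+\|\eta_n\|_{L^2(0,1;H^s)}+\|F(u_n,\eta_n)\|_{H^s}\le e^{-a}\|u_n\|_{H^s}+C_1
\]
with a deterministic constant $C_1$. Hence every $\mu_n$ is carried by the closed ball of radius $C_1/(1-e^{-a})$ in $\dot H^s$. This ball is closed in $H$, so it contains the support of $\mu$.
\end{proof}

\end{document}
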